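\documentclass[12pt]{amsbook}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\se}{\mathsf e}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lin}{\mathrm{Lin}}

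\begin{document}
\title{Local Conservation Laws and the Uniqueness of the Infinite Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider particles on $\Z^d$ with an arbitrary translation invariant analytic potential of finite range. We compute the centralizer of the Hamiltonian in the Lie algebra of local functionals, classically and for every value of Planck's constant. For scalar displacements the answer is complete: a coupled lattice that is neither harmonic nor a union of parallel Toda chains has no local conservation laws besides energy and momentum. So one extra conservation law of a coupled anharmonic lattice forces the whole Toda hierarchy. For vector displacements only energy, momentum and angular momentum can be conserved, provided one outermost bond is irreducible. This applies to crystals with central forces.
\end{abstract}

\maketitle
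\tableofcontents

\chapter{Introduction}

\section{The Hopf Algebra $H_T$ and the Toda Hierarchy}

We first recall how conservation laws of an infinite lattice are described. The basic example is the Toda lattice (\cite{Tod89}),
\[
\ddot q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}},\quad n\in\Z .
\]
Its energy is a divergent sum, so one works with the density $h=\frac12p_0^2+u$, where $u=e^{q_0-q_1}$. Densities form a module $V$ over the Hopf algebra $H_T=\C[T,T^{-1}]$ of shifts. The products $f_ng=\{T^nf,g\}$ make $V$ an $H_T$-conformal algebra in the sense of Bergvelt (\cite{Ber05}); cf.\ also \cite{Kup85}, \cite{GK98}, \cite{DKVW}. If $\m\subset H_T$ is the augmentation ideal, then $V_\m=V/\m V$ is a Lie algebra, and the conservation laws form the centralizer of $h$ in it.

For the Toda lattice this centralizer is infinite dimensional. It contains
\[
\Sp(L^k),\quad L=T+p_0+e^{q_{-1}-q_0}T^{-1},\quad k\ge1,
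\]
where $\Sp$ is the coefficient of $T^0$.

The formalism makes sense for any potential, on a lattice of any rank, and after quantization. So one asks which other lattices of particles carry such a hierarchy, or even one extra conservation law. The question is as old as the experiment of Fermi, Pasta, Ulam and Tsingou (\cite{FPU55}). The hydrodynamics of anharmonic chains rests on the assumption that there are no extra laws outside the known integrable cases, see Spohn (\cite{Spo14}). In this paper we answer the question for local conservation laws.

\section{Lattices of Particles}

Fix integers $d,\nu\ge1$ and a complex number $\hbar$. Let $T^n$, $n\in\Z^d$, be the translations, and $\m$ the augmentation ideal of their group algebra. Each site carries a displacement $q_n$ and a momentum $p_n$, both with $\nu$ components. We mostly suppress component indices.

Let $\cO$ be the algebra of complex formal power series that involve finitely many of the $q_n$. For $\hbar=0$ let $V$ consist of the formal power series in finitely many $q_n,p_n$, with the canonical Poisson bracket. For $\hbar\ne0$ let $V=\cO[p_n]_{n\in\Z^d}$ be the space of Weyl symbols of differential operators, with the Moyal bracket. Analytic functions are covered through their Taylor series. The origin need not be an equilibrium.

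To $f\in V$ we attach the formal sum $F=\sum_nT^nf$. Its partial derivatives are elements of $V$. Fix $u\in\cO$ and put
\[
h=\tfrac12p_0\cdot p_0+u,\quad U=\sum_nT^nu,\quad
U_{k_1\dots k_s}=\partial_{q_{k_1}}\cdots\partial_{q_{k_s}}U,\quad A_{nm}=U_{nm}.
\]
Many-body and on-site terms are allowed in $u$. The time derivative $Df=\sum_n\{f,T^nh\}$ is given by
\begin{equation}\label{eq:D}
\begin{gathered}
D=\sum_np_n\partial_{q_n}-\cL[U],\\
\cL[U]=\sum_{s\text{ odd}}\frac{(i\hbar/2)^{s-1}}{s!}
\sum_{k_1,\dots,k_s}U_{k_1\dots k_s}\,\partial_{p_{k_1}}\cdots\partial_{p_{k_s}}.
\end{gathered}
\end{equation}
The space of \emph{local conservation laws} is the centralizer
\[
\cZ(h)=\{f\in V\mid Df\in\m V\}/\m V .
\]

The lattice is \emph{coupled} if $A_{0n}\ne0$ for some $n\ne0$, and \emph{harmonic} if all $A_{0n}$ are constant. It is a \emph{Toda lattice} if $\nu=1$ and
\[
u\in\gamma\exp\bigl(\alpha(q_\se-q_0)\bigr)+\C+\m V,\quad \alpha,\gamma\in\C^\times,\quad 0\ne\se\in\Z^d .
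\]
Such a lattice is a union of independent Toda chains in the direction $\se$. It has conservation laws $I_k=p_0^k+\cdots$, $k\ge1$, recalled in section \ref{sec:TodaHam}.

\begin{thm}\label{thm:main}
Let $\nu=1$, let $d$ and $\hbar$ be arbitrary, and let the lattice be coupled.
\begin{enumerate}
\item If it is harmonic, every element of $\cZ(h)$ is represented by a polynomial of degree at most $2$.
\item If it is a Toda lattice, then $1,I_1,I_2,\dots$ is a basis of $\cZ(h)$.
\item In all other cases $\cZ(h)$ is spanned by $1$, $h$ and, if it is conserved, the momentum $p_0$.
\end{enumerate}
\end{thm}

In the first case $\cZ(h)$ is infinite dimensional, as it contains all $p_0(q_n-q_{-n})$.

For vector displacements we need a condition. Let $\se\ne0$ be a vertex of the convex hull of $\{n\mid A_{0n}\ne0\}$. Let $\K_0$ be the fraction field of $\C[[q^1,\dots,q^\nu]]$. We call the bond $\se$ \emph{irreducible} if $\det A_{0\se}\ne0$ and no subspace $0\ne W(q)\subsetneq\K_0^\nu$ satisfies
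\[
A_{0\se}\,W(q_\se)=W(q_0).
\]

\begin{thm}\label{thm:vector}
Let $\nu\ge2$, let $d$ and $\hbar$ be arbitrary, and suppose there is an irreducible bond. Then $\cZ(h)$ is spanned by $1$, $h$ and the conserved densities of the form $(\omega q_0+v)\cdot p_0$, with $\omega\in\mathfrak{so}_\nu$ and $v\in\C^\nu$.
\end{thm}

We check the condition for central forces in Example \ref{ex:central}.

\begin{remark}
The stretches $q_\se-q_0$, often counted as conserved quantities, are total differences and so vanish in $V_\m$. The theorems concern translation invariant sums of strictly local densities. They say nothing about quasi-local charges, or about vector lattices without an irreducible bond.
\end{remark}

\section{Earlier Work}

For classical chains with nearest neighbor interaction, Yamilov classified the equations $\ddot q_n=f(\dot q_n,q_{n-1},q_n,q_{n+1})$ with symmetries and conservation laws of high order, see \cite{Yam06}. For longer range there are necessary conditions for integrability (Adler, \cite{Adl14}) and classifications in fixed low order (Mikhailov, Novikov and Wang, \cite{MNW22}), both for scalar evolutionary equations. Additive integrals of gases with pair interaction were studied by Gurevich and Suhov (\cite{GS82}). For quantum spins, absence of local conservation laws was proved for particular models by Shiraishi (\cite{Shi19}), and in higher dimension by Shiraishi and Tasaki (\cite{ST24}), among others. We know of no earlier classification for lattices of particles that allows arbitrary range, or $d\ge2$, or $\hbar\ne0$.

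Reading off conditions from the leading coefficients of a linearized conservation law is the method of the Shabat school, see \cite{Yam06}. Proposition \ref{prop:bond} and Lemma \ref{lem:trace} correspond to its first canonical conservation laws. The passage from a cubic integral to a functional equation for pair potentials is familiar from Calogero (\cite{Cal75}) and Oshima and Sekiguchi (\cite{OS95}). What lets us treat all ranges at once is that the mixed derivative across the longest anharmonic bond depends only on the sites under that bond. A conservation law makes its time derivative divisible by a long difference operator, and these two facts are almost incompatible.

In chapter \ref{chap:ops} we reduce to $d=1$ and collect facts on difference operators. In chapter \ref{chap:hess} we study the Hessian of a conservation law and prove Theorem \ref{thm:vector}. In chapter \ref{chap:toda} we use a trace and the Galilean boost to reduce to a cubic law, and prove Theorem \ref{thm:main}.

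\chapter{Formal Sums and Difference Operators}\label{chap:ops}

\section{Formal Sums}

We write $\equiv$ for congruence modulo $\m V$.

\begin{lem}\label{lem:euler}
All partial derivatives of $F=\sum T^nf$ vanish if and only if $f\in\C+\m V$.
\end{lem}

\begin{proof}
One direction is clear. For the other, note that
\[
\sum_n(q_n\partial_{q_n}+p_n\partial_{p_n})f\equiv q_0\partial_{q_0}F+p_0\partial_{p_0}F=0,
\]
and divide each homogeneous component of positive degree by its degree.
\end{proof}

From now on we identify formal sums that have the same partial derivatives. Let $\cC$ be the space of formal sums with $DF=0$ in this sense. It contains $\cZ(h)/\C$, so it suffices to bound $\cC$. We write
\[
\cH=\sum T^nh,\quad\text{and for $\nu=1$,}\quad \cP=\sum p_n,\quad \cQ=\sum q_n .
\]
The substitution $p\mapsto-p$ anticommutes with $D$. Hence $\cC$ is spanned by elements that are \emph{even} or \emph{odd} in $p$.

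\section{Reduction to Rank One}

We wind the lattice on a helix.

\begin{lem}
It suffices to prove Theorems \ref{thm:main} and \ref{thm:vector} for $d=1$.
\end{lem}

\begin{proof}
Let $f$ be a conservation law. Let $\Omega\subset\Z^d$ be a finite set containing $0$ and all sites on which $u$ or $f$ depends. Choose a homomorphism $\tau\colon\Z^d\to\Z$ that is injective on $\Omega-\Omega+\Omega$. This excludes only finitely many hyperplanes. So in the situation of Theorem \ref{thm:vector} we can also arrange that the maximum of $\tau$ on $\{n\mid A_{0n}\ne0\}$ is attained at the irreducible bond.

Let $\tau_*$ be the substitution $q_n\mapsto q_{\tau(n)}$, $p_n\mapsto p_{\tau(n)}$. It maps total differences to total differences. In
\[
Df=\sum_{n\in\Omega-\Omega}\{f,T^nh\}
\]
it only renames variables, so $\tau_*f$ is a conservation law of the chain $\tau_*h$. It also only renames variables in $\partial_{q_0}F$ and $\partial_{p_0}F$, for any density supported on $\Omega$.

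Hence the chain is coupled, harmonic or Toda exactly when the lattice is, and the irreducible bond stays irreducible. Moreover a linear relation between formal sums of densities supported on $\Omega$ holds if and only if it holds after applying $\tau_*$. This transfers all statements except part (2) of Theorem \ref{thm:main}.

In that case $\tau_*f$ is a combination of $1,I_1,\dots,I_K$, where $K$ is determined by the degree of $\partial_{p_0}F$ in $p$, and so does not depend on $\tau$. Enlarge $\Omega$ to contain the supports of $I_1,\dots,I_K$ and repeat the argument.
\end{proof}

\section{Difference Operators}

From now on $d=1$. We identify a band matrix $P=(P_{nm})$ with $P_{n+1,m+1}=T(P_{nm})$ with the difference operator $\sum_jP_{0j}T^j$. Its order $\ord P$ is the largest $j$ with $P_{0j}\ne0$, and $\ord0=-\infty$. A nonzero symmetric or skew matrix has order $\ge0$. For $\nu=1$ a nonzero skew matrix has order $\ge1$. Put
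\[
N=\ord A\ge1,\quad S=T^N,\quad a=A_{0N},\quad \ba=aT^N .
\]
We assume throughout that the bond $N$ is irreducible; for $\nu=1$ this is automatic. Let $J\le N$ be the largest $j$ for which $A_{0j}$ is not constant, with $J=-\infty$ for a harmonic chain. Let $\K$ be the fraction field of $\cO$.

\begin{lem}\label{lem:interval}
For $j\ge\max(J,0)$ the coefficient $A_{0j}$ depends only on $q_0,\dots,q_j$.
\end{lem}

\begin{proof}
The third derivative $U_{0jn}$ is a derivative of $A_{0n}$, which is constant for $n>j$. It is also a derivative of $A_{nj}$, which is constant for $n<0$.
\end{proof}

\begin{lem}\label{lem:extreme}
Let $x$ be a $\nu\times\nu$ matrix over $V$ or $\K[p]$, let $j\in\Z$, and put $y=aS(x)-xT^j(a)$. If $p_i$ and $p_k$ are the first and last momenta on which $x$ depends, then $p_i$ and $p_{k+N}$ are the first and last on which $y$ depends. If $a$ is constant, or is replaced by $1$, the same holds for the displacements.
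\end{lem}

\begin{proof}
We have $\partial_{p_i}y=-(\partial_{p_i}x)T^j(a)$ and $\partial_{p_{k+N}}y=aS(\partial_{p_k}x)$, and $\det a\ne0$. The proof for the displacements is the same.
\end{proof}

Applied to a leading coefficient this gives
\begin{equation}\label{eq:nocancel}
\ord[A,P]=N+\ord P
\end{equation}
whenever $P$ vanishes at $p=0$. If $a$ is constant it is enough that $P$ vanishes at $q=p=0$.

\begin{lem}\label{lem:schur}
Let $x\ne0$ be a matrix over $\K$ such that $xT^j$ commutes with $\ba$. Then $x$ is invertible. If $j=0$, then $x$ is a constant scalar.
\end{lem}

\begin{proof}
The column space $W$ of $x$ satisfies $W=aS(W)$. Iterating,
\[
W=aS(a)\cdots S^{k-1}(a)\,S^k(W)=S^{-1}(a)^{-1}\cdots S^{-k}(a)^{-1}\,S^{-k}(W).
\]
Take $k$ large and use Lemma \ref{lem:interval}. The first expression shows that the reduced echelon basis of $W$ depends only on the $q_n$ with $n\ge0$. The second shows that it depends only on those with $n\le0$. So $W=W(q_0)$, and by irreducibility $x$ is invertible.

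If $j=0$ then $x$ is conjugate to $S(x)$, so its characteristic polynomial has constant coefficients. Subtract an eigenvalue from $x$ and apply the first part.
\end{proof}

\section{A Division Lemma}

For positive integers $n,r$ we will meet the polynomials
\begin{equation}\label{eq:Phi}
\Phi(t)=t^r-1\quad\text{and}\quad\Phi(t)=2(t^n+1)(t^r-1)+(t^n-1)(t^r+1).
\end{equation}

\begin{lem}\label{lem:division}
Let $\Phi$ be one of these. Consider a $\C[t,t^{-1}]$-module on which $t^n-1$ is injective. If $\Phi(t)\ell$ is divisible by $(t^n-1)^2$, then $\ell$ is divisible by $t^n-1$.
\end{lem}

\begin{proof}
Let $\zeta^n=1$. If $\Phi(\zeta)=0$ then $\zeta^r=1$, and $\zeta\Phi'(\zeta)$ equals $r$ or $4r+2n$. So such zeros are simple. Hence $\Phi=g\Phi_1$, where $g$ divides $t^n-1$ and $\Phi_1$ is prime to $t^n-1$. Cancelling $g$, we see that $\Phi_1\ell$ is divisible by $t^n-1$. Finally, $\Phi_1$ is invertible modulo $t^n-1$.
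\end{proof}

Our module will be the space $\Lin$ of $\nu\times\nu$ matrices whose entries are linear forms in the momenta with coefficients in $\K$.

\chapter{The Hessian of a Conservation Law}\label{chap:hess}

\section{Overview}

The second derivatives of a conserved formal sum are difference operators, subject to two linear equations. We use these equations to define the order of a conservation law. Laws of order $\le0$ are the classical ones, and a law of positive order forces $a$ to factorize.

\section{The Hessian Equations}

Let $F\in\cC$ and put
\[
R_{nm}=\partial_{p_n}\partial_{p_m}F,\quad B_{nm}=\partial_{q_n}\partial_{p_m}F,\quad C_{nm}=\partial_{q_n}\partial_{q_m}F .
\]
Let $M=\frac12(B-B^t)$. Define matrices $E,E',X$ by
\begin{gather*}
\cL[U_n]\,\partial_{p_m}F=(AR+E)_{nm},\quad
\cL[U_n]\,\partial_{q_m}F=(AB^t+E')_{nm},\\
X_{nm}=\cL[U_{nm}]F .
\end{gather*}
So $E$ and $E'$ collect the terms with $s\ge3$ in \eqref{eq:D}. They vanish for $\hbar=0$.

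\begin{lem}
We have $B=M-\frac12DR$ and
\begin{gather}
[A,R]=2DM+Y,\label{eq:I}\\
[A,M]+\tfrac12D(AR+RA)+\tfrac12\bigl(A(DR)+(DR)A\bigr)+\tfrac12D^3R=X+Y',\label{eq:II}
\end{gather}
where $Y=E^t-E$ and $Y'=E'+E'^t-\frac12D(E+E^t)$.
\end{lem}

\begin{proof}
We have $[\partial_{p_n},D]=\partial_{q_n}$ and $[\partial_{q_n},D]=-\cL[U_n]$. The three kinds of second derivatives of $DF=0$ therefore read
\begin{gather*}
DR+B+B^t=0,\qquad DB+C=AR+E,\\
DC=AB^t+BA+E'+E'^t+X .
\end{gather*}
The first gives $B$. The skew part of the second is \eqref{eq:I}, and its symmetric part is
\begin{equation}\label{eq:C}
2C=D^2R+AR+RA+E+E^t .
\end{equation}
Substituting in the third gives \eqref{eq:II}.
\end{proof}

\section{The Order of a Conservation Law}\label{sec:order}

Let $P^{\ge j}$ be the part of $P$ of degree $\ge j$ in the momenta, and put
\[
r_j=\ord R^{\ge j},\quad m_j=\ord M^{\ge j},\quad j\in\Z .
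\]
These sequences are non-increasing. Note that $D$ raises the degree by at most $1$.

A term of $E_{nm}$ is a multiple of
\begin{equation}\label{eq:Eterm}
U_{nk_1\dots k_s}\,\partial_{p_{k_2}}\cdots\partial_{p_{k_s}}R_{mk_1},\quad s\ge3 .
\end{equation}
The terms of $E'_{nm}$ have $B$ in place of $R$. Any $k_i$ can play the role of $k_1$, and the term vanishes unless $|n-k_i|\le J$ for all $i$. Hence
\begin{equation}\label{eq:errors}
\begin{gathered}
\ord X\le J,\qquad \ord Y^{\ge j}\le J+r_{j+2},\\
\ord Y'^{\ge j}\le J+\max(m_{j+2},r_{j+1}),\quad j\ge0 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:orders}
For $j\ge1$ we have
\[
r_j\le m_{j-1}-N,\qquad m_j\le\max(0,\,r_{j-1},\,r_{j-3}-N).
\]
\end{lem}

\begin{proof}
Take the parts of degree $\ge j$ in \eqref{eq:I} and \eqref{eq:II}, and use \eqref{eq:nocancel}. For $\hbar=0$ this is the claim. For $\hbar\ne0$ we get, by \eqref{eq:errors}, the same bounds with $r_{j+2}$, respectively $m_{j+2}$, added to the maximum on the right. In that case $F$ is polynomial in $p$, and downward induction on $j$ removes these terms.
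\end{proof}

Let $F$ be even or odd. Its \emph{dominant operator} is $R$ if $F$ is even and $M$ if $F$ is odd. The dominant operator is even in $p$ and the other one is odd. The \emph{order} $r$ of $F$ is the order of its dominant operator. Writing $x_+=\max(x,0)$, Lemma \ref{lem:orders} gives
\begin{equation}\label{eq:table}
\begin{array}{lll}
F\text{ odd:}& r_0=r_1\le r-N,& m_1=m_2\le(r-N)_+,\\
& r_2=r_3\le r-2N,& m_3=m_4\le(r-2N)_+;\\[4pt]
F\text{ even:}& m_0=m_1\le r_+,& r_1=r_2\le r-N,\\
& m_2=m_3\le(r-N)_+,& r_3=r_4\le r-2N .
\end{array}
\end{equation}
For $\nu=1$ the subscripts $+$ can be dropped, since $M$ has zero diagonal.

\begin{prop}\label{prop:low}
Let $F\in\cC$ have order $r\le0$. If $F$ is even, it is a multiple of $\cH$. If $F$ is odd, then $F=\sum(\omega q_n+v)\cdot p_n$ with $\omega\in\mathfrak{so}_\nu$ and $v\in\C^\nu$.
\end{prop}

\begin{proof}
Let $F$ be even. By \eqref{eq:table}, $R$ does not depend on $p$ and $\ord M\le0$. The coefficient of $T^N$ in \eqref{eq:I} says that $R_{00}$ commutes with $\ba$. So $R$ is a constant scalar, by Lemma \ref{lem:schur}. Subtracting a multiple of $\cH$ we get $R=0$. Then $\partial_{p_n}F$ is odd and independent of $p$, so it vanishes. Hence also $\partial_{q_n}F=[\partial_{p_n},D]F=0$.

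Let $F$ be odd. Then $R=0$, so $F=\sum\xi_n\cdot p_n$ with $\xi_n$ independent of $p$. Now $B=M$ is skew of order $\le0$. So $\xi_n=\xi(q_n)$, and $\xi$ has a skew Jacobian. Its second derivatives are then symmetric in one pair of indices and skew in another, so they vanish.
\end{proof}

\section{The Outermost Bond}\label{sec:bond}

Now let $F\in\cC$ be even or odd of order $r>0$. Let $\bpi=\pi T^r$ be the leading term of the dominant operator. Put
\[
\bs=R_{0,r-N}T^{r-N}\quad(F\text{ odd}),\qquad \bs=M_{0r}T^r\quad(F\text{ even}).
\]
By \eqref{eq:table}, $\pi$ does not depend on $p$ and the coefficient of $\bs$ is linear in $p$.

For odd $F$ take the terms of order $r+N$ in \eqref{eq:II} and of order $r$ in \eqref{eq:I}. For even $F$ take the terms of order $r+N$ in both equations. By \eqref{eq:errors} and \eqref{eq:table}, $X$, $Y$, $Y'$ and $D^3R$ do not contribute. We find $[\ba,\bpi]=0$ and
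\[
[\ba,\bs]=
\begin{cases}
2D\bpi& F\text{ odd},\\
-\ba(D\bpi)-(D\bpi)\ba-\frac12\bigl((D\ba)\bpi+\bpi(D\ba)\bigr)& F\text{ even}.
\end{cases}
\]
By Lemma \ref{lem:schur}, $\bpi$ is invertible. Let $\cS$ and $\cT$ be the commuting automorphisms of $\Lin$ given by conjugation by $\ba$ and by $\bpi$. For $\nu=1$ they are $S$ and $T^r$. Define $\ell,\lambda,\sigma\in\Lin$ by
\[
D\ba=\ell\,\ba,\quad D\bpi=\lambda\bpi,\quad
\bs=\begin{cases}\sigma\bpi\ba^{-1}&F\text{ odd},\\ \sigma\bpi&F\text{ even}.\end{cases}
\]
The time derivative of $[\ba,\bpi]=0$ and the formula for $[\ba,\bs]$ become
\begin{equation}\label{eq:lead}
\begin{gathered}
(\cS-1)\lambda=(\cT-1)\ell,\\
(\cS-1)\sigma=
\begin{cases}
2\lambda&F\text{ odd},\\
-(\cS+1)\lambda-\frac12(\cT+1)\ell&F\text{ even}.
\end{cases}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:bond}
If $\cC$ contains an even or odd element of positive order, then $\nu=1$, $a$ is a unit of $\cO$, and
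\[
Da=a\,(S-1)\theta,\quad\theta=\eta(q_0)p_0,\quad\eta\in\C[[q]].
\]
\end{prop}

\begin{proof}
Write $N/r=N'/r'$ in lowest terms. The operator $\ba^{r'}\bpi^{-N'}$ has order $0$ and commutes with $\ba$, so it is a scalar. Hence $\cS^{r'}=\cT^{N'}$. If $iN'+jr'=1$, then $t=\cS^i\cT^j$ satisfies $t^{N'}=\cS$ and $t^{r'}=\cT$.

Apply $\cS-1$ to the second equation in \eqref{eq:lead} and use the first. This shows that $\Phi(t)\ell$ is divisible by $(\cS-1)^2$, where $\Phi$ is one of the polynomials \eqref{eq:Phi} for the exponents $N',r'$. By Lemma \ref{lem:extreme}, $\cS-1$ is injective. So Lemma \ref{lem:division} gives $\ell=(\cS-1)\theta$ for some $\theta\in\Lin$, that is,
\[
Da=aS(\theta)-\theta a .
\]
By Lemma \ref{lem:interval}, $Da$ involves only the momenta $p_0,\dots,p_N$. So $\theta=\sum_i\eta_ip_0^i$, by Lemma \ref{lem:extreme}. Comparing coefficients, $a=a(q_0,q_N)$ and
\[
\partial_{q_0^i}a=-\eta_ia,\qquad\partial_{q_N^i}a=aS(\eta_i).
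\]
By the first equation $\eta_i$ depends only on $q_0,q_N$, and by the second only on $q_{-N},q_0$. So $\eta_i=\eta_i(q_0)$.

It follows that $a(x,y)a(y,z)$ does not depend on $y$, and so equals $a(x,0)a(0,z)$. In particular $\det a(x,0)\ne0$. Putting $z=0$ we get
\[
a(x,y)\,a(y,0)=a(x,0)\,a(0,0),
\]
so $a(0,0)$ is invertible. Let $v$ be an eigenvector of $a(0,0)$. The line $W(q)$ spanned by $a(q,0)v$ satisfies $aW(q_N)=W(q_0)$. By irreducibility $\nu=1$. Since $a(0,0)\ne0$, $a$ is a unit and $\eta$ is a power series.
\end{proof}

\section{Crystals with Vector Displacements}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
For $\nu\ge2$, Proposition \ref{prop:bond} shows that all even and odd elements of $\cC$ have order $\le0$. These are listed in Proposition \ref{prop:low}.
\end{proof}

\begin{example}\label{ex:central}
Let $\nu\ge2$ and let $\iota\colon\Z^d\to\mathbb R^\nu$ be an injective homomorphism. Consider a finite sum of analytic central pair potentials,
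\[
u=\sum_{\pm n}\Psi_n\bigl(|\iota(n)+q_n-q_0|\bigr),
\]
with one term for each pair $\pm n$. Let $\se$ be a vertex of the convex hull of these $\pm n$. Put $\rho=|\iota(\se)|$ and $w=\iota(\se)/\rho$. Assume that $\Psi=\Psi_\se$ satisfies
\[
\Psi'(\rho)\ne0,\quad\Psi''(\rho)\ne0,\quad\delta:=\Psi''(\rho)-\Psi'(\rho)/\rho\ne0 .
\]
For the Lennard-Jones potential this excludes three values of $\rho$. We claim that the bond $\se$ is irreducible.

We have $A_{0\se}=a(q_\se-q_0)$. The value of $a$ at $0$, and its derivative there in a direction $v\perp w$, are
\[
a_0=-\rho^{-1}\Psi'(\rho)-\delta\,ww^t,\qquad a_v=-\rho^{-1}\delta\,(wv^t+vw^t).
\]
So $a_0$ is invertible. Suppose $a(y)W(q+y)=W(q)$. Expanding to first order in $y$ gives $a_0W=W$ and $a_vx+a_0\partial_vx\in W$ for $x\in W$. Apply this to $x$ and to $a_0^{-1}x$, and eliminate $\partial_vx$. It follows that $W$ is stable under $[a_0^{-1},a_v]$, a nonzero multiple of $wv^t-vw^t$. These matrices and $a_0$ generate the full matrix algebra, which proves the claim.\qed
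\end{example}

\chapter{The Infinite Toda Lattice}\label{chap:toda}

\section{Overview}

In this chapter $\nu=1$. We first treat constant $a$. For nonconstant $a$ we show that a law of positive order makes $a$ an exponential and the forces invariant under a common displacement of all particles. The Galilean boost then produces a cubic law, which determines the potential.

\section{A Harmonic Outermost Bond}

\begin{prop}\label{prop:const}
Let $a$ be constant. If the chain is harmonic, every $F\in\cC$ has constant second derivatives. If it is not, every even or odd $F\in\cC$ has order $\le0$.
\end{prop}

\begin{proof}
Write $P=P^\circ+\tilde P$, where $P^\circ$ is the value of $P$ at $q=p=0$. Put $\tilde r=\ord\tilde R$ and $\tilde m=\ord\tilde M$. Note that $[A,P^\circ]=[\tilde A,P^\circ]$, and that \eqref{eq:nocancel} applies to $\tilde P$.

If the chain is harmonic, then $X$, $E$ and $E'$ vanish. Equations \eqref{eq:I} and \eqref{eq:II} give $N+\tilde r\le\tilde m$ and $\tilde m\le\tilde r$. So $R$ and $M$ are constant, and then so are $B$ and, by \eqref{eq:C}, $C$.

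Otherwise $0\le J<N$. Let $b=A_{0J}$. By \eqref{eq:errors},
\[
\ord X\le J,\quad\ord Y\le J+\tilde r,\quad\ord Y'\le J+\max(\tilde m,\tilde r).
\]
Suppose $F$ has order $r>0$. Then $\pi$ is a constant, as $[\ba,\bpi]=0$, and we normalize $\pi=1$. If $P$ is the dominant operator, then $[\tilde A,P^\circ]$ has order $J+r$ and leading coefficient $(1-T^r)b$.

Let $F$ be odd, so that $R^\circ=0$. From \eqref{eq:I} we get $N+\tilde r\le\tilde m$. Then all terms of \eqref{eq:II} other than $[A,\tilde M]$ and $[\tilde A,M^\circ]$ have order less than $\max(N+\tilde m,J+r)$. So the leading terms of these two cancel, and $N+\tilde m=J+r$. Put $\mu=\tilde M_{0\tilde m}$ and $\rho=R_{0,\tilde m-N}$. This cancellation and the terms of order $\tilde m$ in \eqref{eq:I} give
\[
a(S-1)\mu=(T^r-1)b,\qquad a(S-1)\rho=2D\mu .
\]

Let $F$ be even, so that $M^\circ=0$. Put $j=\max(N+\tilde r,J+r)$. From \eqref{eq:II} we get $N+\tilde m\le j$. So the right side of \eqref{eq:I} has order less than $j$, which forces $N+\tilde r=J+r=j$. Put $\rho=\tilde R_{0\tilde r}$ and $\mu=M_{0\tilde r}$. The terms of order $j$ in the two equations give
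\begin{gather*}
a(S-1)\rho=(T^r-1)b,\\
a(S-1)\mu+a(S+1)D\rho+\tfrac12(T^r+1)Db=0 .
\end{gather*}

In both cases $\Phi(T)Db$ is divisible by $(S-1)^2$, where $\Phi$ is as in \eqref{eq:Phi} with $n=N$. Taking the part linear in $p$, this holds in $\Lin$. By Lemma \ref{lem:division}, $Db$ is divisible by $S-1$. As $Db\ne0$, Lemma \ref{lem:extreme} shows that it involves two momenta at distance at least $N$. But by Lemma \ref{lem:interval} it involves only $p_0,\dots,p_J$. This is a contradiction.
\end{proof}

\section{The Trace}\label{sec:trace}

Until the end of section \ref{sec:cubic} we assume that $a$ is not constant and that $\cC$ contains an even or odd $F$ of order $r>0$. We use the notation of section \ref{sec:bond}. So $\eta\ne0$, and we put $\theta_i=S^i\theta$.

\begin{lem}\label{lem:sigma}
We have $r=kN$ for an integer $k\ge1$, and $\bpi$ is a constant multiple of $\ba^k$. Moreover $\lambda=\theta_k-\theta_0$ and
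\[
\sigma=
\begin{cases}
2(\theta_0+\dots+\theta_{k-1})&F\text{ odd},\\
-(S+1)(\theta_0+\dots+\theta_{k-1})-\frac12(\theta_0+\theta_k)&F\text{ even}.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{eq:lead} we have $\lambda=(T^r-1)\theta$, and $2\lambda\in(S-1)\Lin$ for both parities. The map $\sum x_np_n\mapsto\sum_{N\mid n}T^{-n}(x_n)$ kills $(S-1)\Lin$. If $N\nmid r$ it sends $\lambda$ to $-\eta\ne0$. So $r=kN$. The rest follows from Lemma \ref{lem:schur} and \eqref{eq:lead}.
\end{proof}

We normalize $\bpi=\ba^k$. By \eqref{eq:table}, the part of degree $2$ of the dominant operator has order $\le r-N$. We write its term of order $r-N$ as $\sigma_2\,\ba^{k-1}$.

\begin{lem}\label{lem:trace}
The function $\eta$ is a constant $\alpha\ne0$, so that $a$ is a multiple of $\exp(\alpha(q_N-q_0))$. Furthermore $\sum_nA_{0n}=0$. If $F$ is even, then
\begin{equation}\label{eq:sigma2}
(S-1)\sigma_2=2\sigma\lambda .
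\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the dominant operator. By \eqref{eq:errors} and \eqref{eq:table}, the equation \eqref{eq:I} or \eqref{eq:II} that contains $[A,P]$ shows that
\[
[A,P]=y\,\ba^k+\text{terms of lower order}.
\]
On functions linear in $p$ the operator $D$ acts as for $\hbar=0$. So for even $F$ we find
\[
y=2D\sigma+2\sigma(\theta_k-\theta_0)+\epsilon ,
\]
and for odd $F$
\begin{align*}
y={}&-(S+1)\bigl(D\sigma+\sigma(\theta_{k-1}-\theta_0)\bigr)
-\tfrac12(\theta_1-\theta_0)S(\sigma)\\
&-\tfrac12\sigma(\theta_k-\theta_{k-1})
+\delta_{k1}(S-1)(\eta\,\partial_{p_0}F)+\epsilon .
\end{align*}
The term with $\delta_{k1}$ comes from the part $s=1$ of $X_{0N}$. The term $\epsilon$ collects what remains of $Y$, $Y'$ and $X$, and vanishes for $\hbar=0$. By \eqref{eq:errors} and \eqref{eq:table}, $\epsilon$ does not depend on $p$. (For odd $F$ and $k=1$ note that $R$ is linear in $p$.)

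Since $a$ is a unit, $A$ is invertible in the algebra $V((T^{-1}))$ of series in $T^{-1}$. There $\Sp$ of a commutator is a total difference, as in \cite{Kup85}, \cite{Ber05}. Therefore
\[
y=\Sp\bigl([A,P]A^{-k}\bigr)=\Sp[A,PA^{-k}]\equiv0 .
\]

The class of $\theta_i\theta_j$ modulo $\m V$ depends only on $|i-j|$, and the coefficients of $\sigma$ are palindromic. So $\sigma\theta_k\equiv\sigma\theta_0$ for even $F$. For odd $F$ we have $\sigma\theta_{k-1}\equiv\sigma\theta_0$, $\sigma\theta_k\equiv\sigma\theta_{-1}$ and $(\theta_1-\theta_0)S(\sigma)\equiv\sigma(\theta_0-\theta_{-1})$. Hence all products of $\theta$'s cancel, and
\begin{equation}\label{eq:trace}
\kappa D\theta=\kappa\bigl(\eta'(q_0)p_0^2-\eta(q_0)U_0\bigr)\equiv\epsilon ,
\end{equation}
with $\kappa=4k+2$ or $4k$. The part of degree $2$ says $\eta'(q_0)p_0^2\equiv0$. Total differences vanish on configurations that do not depend on $n$, so $\eta'=0$.

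Now $D\sigma$ does not depend on $p$. The part of degree $2$ of $y$ is $(S-1)\sigma_2$, which proves \eqref{eq:sigma2}.

Next we show that $\epsilon$ is constant. Suppose that $F$ is even, or that $k\ge2$. By the formulas for $y$, $(S-1)\sigma_2$ does not depend on $q$. By Lemma \ref{lem:extreme}, neither does $\sigma_2$.

Let $\Gamma=R$ for even $F$, and $\Gamma=B=M-\frac12DR$ for odd $F$. Then $\Gamma^{\ge2}$ vanishes at distance more than $r-N$ from the diagonal. Its entries in the positions $(0,r-N)$ and $(r-N,0)$ are $aS(a)\cdots S^{k-2}(a)$ times quadratic forms in $p$ with constant coefficients. The product $\pi\epsilon$ is a combination of terms \eqref{eq:Eterm} for $\Gamma$, with $(n,m)=(0,r)$ or $(r,0)$. For $(0,r)$ such a term must have $s=3$ and all $k_i=N$. So it is
\[
(\partial_{q_N}^2a)\,\partial_{p_N}^2\Gamma_{rN},
\]
a constant multiple of $\pi$. The case $(r,0)$ is symmetric.

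If $F$ is odd and $k=1$, then $R=2\alpha p_0$ and $B^{\ge2}=0$. So $Y'=0$, and the third $p$-derivatives of $F$ are constant. Hence the terms of $X_{0N}$ with $s\ge3$ are constant multiples of $a$.

So $\epsilon$ is constant in all cases, and \eqref{eq:trace} gives $U_0\in\C+\m V$. By Lemma \ref{lem:euler} this means $\sum_nA_{0n}=0$.
\end{proof}

\section{The Galilean Boost}

Introduce
\[
Z=\sum_n\partial_{q_n},\qquad G=\sum_n\partial_{p_n}.
\]
Then $DG=GD-Z$, $G\cH=\cP$ and $D\cQ=\cP$. By Lemma \ref{lem:trace} we have $ZU_n=0$, so $Z$ commutes with $D$.

\begin{lem}\label{lem:boost}
There is an odd formal sum $F$ such that
\[
DF=c\,\cH,\quad R=2\alpha p_0,\quad\ord M=N,\quad M_{0N}=a,
\]
for some $c\in\C$.
\end{lem}

\begin{proof}
Give an element of $\cC$ of order $kN>0$ the level $2k+1$ if it is odd, and $2k+2$ if it is even. Choose $F$ of minimal level, normalized as before. Since $Z\pi=0$, the element $ZF\in\cC$ has the same parity as $F$ and smaller order. By minimality its order is $\le0$. So by Proposition \ref{prop:low}, $ZF=c'\cP$ if $F$ is odd, and $ZF=c'\cH$ if $F$ is even.

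Let $F$ be odd. Then $GF+c'\cQ$ is an even element of $\cC$. Its dominant operator $GR$ has leading term $2k\alpha\,\ba^{k-1}$. For $k\ge2$ its level would be $2k$, which is too small. So $k=1$, and $F$ has the required properties with $c=0$.

Let $F$ be even. We have $G\sigma=-(2k+1)\alpha$ and $G\lambda=0$. So \eqref{eq:sigma2} gives
\[
G\sigma_2=-2(2k+1)\alpha\,(\theta_0+\dots+\theta_{k-1}).
\]
Now $G^2F+2c'\cQ$ is an even element of $\cC$. Its dominant operator has leading term $-2k(2k+1)\alpha^2\,\ba^{k-1}$. Again minimality forces $k=1$. Then $GR=-6\alpha^2p_0$, the leading term of $GM$ is $-3\alpha\,\ba$, and $DGF=-c'\cH$. So $-GF/3\alpha$ has the required properties.
\end{proof}

\section{The Cubic Law}\label{sec:cubic}

\begin{prop}\label{prop:toda}
Under the assumptions of section \ref{sec:trace} the chain is a Toda lattice.
\end{prop}

\begin{proof}
The formal sum of Lemma \ref{lem:boost} has the form
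\[
F=\frac\alpha3\sum p_n^3+\sum\xi_np_n,\quad\xi_n=T^n\xi_0\in\cO .
\]
Write $\partial_n=\partial_{q_n}$. The parts of degree $2$ and $0$ of $DF=c\cH$ are
\begin{gather}
\partial_m\xi_n+\partial_n\xi_m=\delta_{mn}(2\alpha U_n+c),\label{eq:deg2}\\
\sum_n\xi_nU_n+cU=\frac{\alpha\hbar^2}{12}\sum_nU_{nnn}.\label{eq:deg0}
\end{gather}
For $m\ne n$ we have $M_{mn}=\partial_m\xi_n$. If $l,m,n$ are distinct, then $\partial_l\partial_m\xi_n$ is symmetric in $l,m$ and skew in $m,n$, so it vanishes. From \eqref{eq:deg2} we also get $\partial_nM_{mn}=\alpha A_{mn}=-\partial_mM_{mn}$. Hence there are power series $\phi_j$ in one variable with
\[
M_{0j}=\phi_j(q_j-q_0),\quad\alpha A_{0j}=\phi_j'(q_j-q_0),\quad j\ge1 .
\]
Here $\phi_j=0$ for $j>N$, and $\phi_N(x)$ is a nonzero multiple of $e^{\alpha x}$.

In particular $U_{lmn}=0$ for distinct $l,m,n$. Apply $\partial_0\partial_i\partial_{i+j}$ to \eqref{eq:deg0}, with $i,j\ge1$. Only the terms $\xi_nU_n$ with $n\in\{0,i,i+j\}$ survive. If $l,m$ are the other two indices, such a term contributes $\partial_n(M_{ln}A_{mn}+M_{mn}A_{ln})$. Put $x=q_i-q_0$, $y=q_{i+j}-q_i$ and
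\[
\phi=\phi_i(x),\quad\psi=\phi_j(y),\quad\chi=\phi_{i+j}(x+y).
\]
The sum of the three contributions gives
\begin{equation}\label{eq:functional}
(\phi''+\psi'')\chi+2(\phi'+\psi')\chi'+(\phi+\psi)\chi''
=\phi''\psi-2\phi'\psi'+\phi\psi''.
\end{equation}

First take $i=N$. Then $\chi=0$, and we get $(\partial-\alpha)^2\phi_j=0$. So each $\phi_j(x)$ is $e^{\alpha x}$ times a polynomial.

Next take $0<i<N$ and $j=N-i$. Divide \eqref{eq:functional} by $e^{\alpha(x+y)}$ and put $y=0$. We find that $(\partial+\alpha)^2\phi_i$ is a polynomial. It is also $e^{\alpha x}$ times a polynomial, so it vanishes. As $\alpha\ne0$, this gives $\phi_i=0$.

So $A_{0i}=0$ for $0<i<N$, and $A_{00}$ is determined by $\sum_nA_{0n}=0$. Therefore
\[
U=\sum u_n+\beta\cQ,\quad u_n=\gamma\exp\bigl(\alpha(q_{n+N}-q_n)\bigr),
\]
with $\gamma\ne0$ and $a=-\alpha^2u_0$.

It remains to remove the external field $\beta$. All derivatives of $\xi_n$ are now known, and we get
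\[
\xi_n=\alpha(u_{n-N}+u_n)+\kappa q_n+\text{const},\quad\kappa=\alpha\beta+c/2 .
\]
We have $U_n=\alpha(u_{n-N}-u_n)+\beta$, and the right side of \eqref{eq:deg0} telescopes to zero. So \eqref{eq:deg0} reads
\[
\kappa\sum_n\bigl(2+\alpha(q_{n+N}-q_n)\bigr)u_n+(\kappa+c)\beta\,\cQ=0 .
\]
Applying $\partial_0\partial_N$ gives $\kappa=0$. Then $c\beta=0$ and $c=-2\alpha\beta$, so $\beta=0$.
\end{proof}

\section{The Toda Hamiltonians}\label{sec:TodaHam}

We recall the construction of the $I_k$ in a form that works for all $\hbar$. Take an open Toda chain with $n$ sites and bonds $u_i=\gamma\exp(\alpha(q_{i+1}-q_i))$. Let $L$ be the tridiagonal matrix with the $p_i$ on the diagonal, $1$ above it and the $u_i$ below it. No monomial of $\det(z-L)$ contains $u_i$ together with $p_i$ or $p_{i+1}$, so there is no ordering problem.

We use the known fact that the coefficients of $\det(z-L)$ commute with each other: as functions for $\hbar=0$ (see \cite{Tod89}) and as operators for $\hbar\ne0$ (Sklyanin, \cite{Skl85}). In the commutative algebra that they generate, write
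\[
\log\bigl(z^{-n}\det(z-L)\bigr)=-\sum_{k\ge1}I_k^{(n)}z^{-k}/k .
\]
Then $I_2^{(n)}$ is twice the Hamiltonian. The symbol of $I_k^{(n)}$ is a polynomial of weight $\le k$, where $p_i$ has weight $1$ and $u_i$ has weight $2$.

Putting one $u_i$ equal to zero splits the determinant into commuting factors, and so splits $I_k^{(n)}$ into a sum. Hence every monomial of $I_k^{(n)}$ is supported on an interval and contains all the bonds of that interval. Its coefficient does not depend on the rest of the chain.

Let $I_k=p_0^k+\cdots$ be the sum of these terms, one from each translation class. The coefficient of a given monomial in $\sum_jT^jDI_k$ can be computed in a long open chain, where it is zero. So $DI_k\equiv0$. Replacing the site $i$ by $i\se$ gives the densities $I_k$ of any Toda lattice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is contained in Proposition \ref{prop:const}. If the chain is neither harmonic nor Toda, then by Propositions \ref{prop:const} and \ref{prop:toda} all even and odd elements of $\cC$ have order $\le0$. So part (3) follows from Proposition \ref{prop:low}.

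For part (2) let $K\ge2$. Let $\cC_K\subset\cC$ be the subspace defined by
\[
\ord R\le\tfrac12(K-2)N,\qquad\ord M\le\tfrac12(K-1)N .
\]
It is spanned by even and odd elements. By Lemma \ref{lem:sigma}, positive orders are multiples of $N$, and each contributes at most one dimension for each parity. Together with Proposition \ref{prop:low} this gives
\[
\dim\cC_K\le2+\left\lfloor\frac{K-2}2\right\rfloor+\left\lfloor\frac{K-1}2\right\rfloor=K .
\]
A monomial of $I_k$ of degree at least $j$ in $p$ contains at most $(k-j)/2$ bonds. So the formal sums of $I_1,\dots,I_K$ lie in $\cC_K$. They are linearly independent, and hence form a basis of $\cC_K$. Since $\cC=\bigcup_K\cC_K$, the theorem follows.
\end{proof}

\begin{thebibliography}{MNW22}

\bibitem[Adl14]{Adl14}
V.~E. Adler, \emph{Necessary integrability conditions for evolutionary lattice equations}, Theoret. and Math. Phys. \textbf{181} (2014), 1367--1382.

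\bibitem[Ber05]{Ber05}
M.~J. Bergvelt, \emph{$H_T$-vertex algebras and the infinite Toda lattice}, arXiv preprint, May 2005.

\bibitem[Cal75]{Cal75}
F.~Calogero, \emph{Exactly solvable one-dimensional many-body problems}, Lett. Nuovo Cimento \textbf{13} (1975), 411--416.

\bibitem[DKVW]{DKVW}
A.~De~Sole, V.~G. Kac, D.~Valeri, and M.~Wakimoto, \emph{Poisson $\lambda$-brackets for differential-difference equations}, arXiv:1806.05536.

\bibitem[FPU55]{FPU55}
E.~Fermi, J.~Pasta, and S.~Ulam (with M.~Tsingou), \emph{Studies of nonlinear problems}, Los Alamos report LA-1940, 1955.

\bibitem[GK98]{GK98}
M.~I. Golenishcheva-Kutuzova and V.~G. Kac, \emph{$\Gamma$-conformal algebras}, J. Math. Phys. \textbf{39} (1998), 2290--2305.

\bibitem[GS82]{GS82}
B.~M. Gurevich and Yu.~M. Suhov, \emph{Stationary solutions of the Bogoliubov hierarchy equations in classical statistical mechanics. 4}, Comm. Math. Phys. \textbf{84} (1982), 333--376.

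\bibitem[Kup85]{Kup85}
B.~A. Kupershmidt, \emph{Discrete Lax equations and differential-difference calculus}, Ast\'erisque \textbf{123} (1985).

\bibitem[MNW22]{MNW22}
A.~V. Mikhailov, V.~S. Novikov, and J.~P. Wang, \emph{Perturbative symmetry approach for differential-difference equations}, Comm. Math. Phys. \textbf{393} (2022), 1063--1104.

\bibitem[OS95]{OS95}
T.~Oshima and H.~Sekiguchi, \emph{Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 1--75.

\bibitem[Shi19]{Shi19}
N.~Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. \textbf{128} (2019), 17002.

\bibitem[Skl85]{Skl85}
E.~K. Sklyanin, \emph{The quantum Toda chain}, Lecture Notes in Phys., vol.~226, Springer, Berlin, 1985, pp.~196--233.

\bibitem[Spo14]{Spo14}
H.~Spohn, \emph{Nonlinear fluctuating hydrodynamics for anharmonic chains}, J. Stat. Phys. \textbf{154} (2014), 1191--1227.

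\bibitem[ST24]{ST24}
N.~Shiraishi and H.~Tasaki, \emph{The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities}, arXiv:2412.18504.

\bibitem[Tod89]{Tod89}
M.~Toda, \emph{Theory of nonlinear lattices}, second ed., Springer, Berlin, 1989.

\bibitem[Yam06]{Yam06}
R.~Yamilov, \emph{Symmetries as integrability criteria for differential difference equations}, J. Phys. A \textbf{39} (2006), R541--R623.

\end{thebibliography}
\end{document}
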